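\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[A short proof of eventual stability]{A short proof of the Jones--Levy theorem on eventual stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 37P05 (primary), 12E05, 37P25 (secondary)}

\begin{abstract}
Let $\phi$ be a rational function of degree at least two over a discretely valued field with finite residue field. Jones and Levy proved that if $\phi$ has good reduction and reduces to a M\"obius transformation composed with a power of Frobenius, then for each non-periodic $\alpha$ the polynomials defining $\phi^n(z) = \alpha$ have a bounded number of irreducible factors. We give a short, self-contained proof of this theorem and of its explicit bound. If one of the polynomials has $r$ factors, then $\phi^n$ is constant modulo the $r$th power of the maximal ideal on an entire residue class. Because iterates commute, this bounds $r$.
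\end{abstract}

\maketitle

\section{Introduction}

A polynomial over a field $K$ is called \textit{stable} when each of its iterates is irreducible, a notion that goes back to Odoni \cite{odoni}. This property can be destroyed by a finite extension of $K$, and for many purposes it is enough to know that the number of factors of the iterates stays bounded. Jones and Levy \cite{JL} formulated the weaker property for an arbitrary rational function and base point, as follows.

\begin{definition}
Let $\phi \in K(z)$ be non-constant and $\alpha \in \PP^1(K)$, and write the $n$th iterate of $\phi$ in lowest terms as $\phi^n = f_n/g_n$. Let $N_n(\phi,\alpha)$ be the number of irreducible factors over $K$, counted with multiplicity, of $f_n - \alpha g_n$ (of $g_n$ when $\alpha = \infty$). The pair $(\phi,\alpha)$ is \textbf{eventually stable} over $K$ if $\sup_n N_n(\phi,\alpha) < \infty$.
\end{definition}

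Throughout, $v$ is a discrete valuation on $K$ with $v(K^*) = \Z$ and $v(0) = \infty$. We write $R$ for its valuation ring, $\p$ for the maximal ideal, and $k$ for the residue field, and a tilde denotes reduction modulo $\p$. A map $\phi \in K(z)$ of degree $d$ has \textit{good reduction at $v$} if $\deg \tilde\phi = d$. In homogeneous terms, this says that $\phi = [F:G]$ for coprime forms $F, G \in R[X,Y]$ of degree $d$ whose reductions have no common zero in $\PP^1(\overline{k})$; then $\tilde\phi = [\tilde F : \tilde G]$.

The purpose of this note is to give a simpler proof of the main theorem of \cite{JL}.

\begin{theorem}[{Jones--Levy \cite[Theorem 1.3]{JL}}] \label{main}
Assume that $k$ is finite of characteristic $p$. Let $\phi \in K(z)$ be a map of degree at least two with good reduction at $v$, such that
\[
\tilde\phi(z) = \frac{c_1 z^{p^j} + c_2}{c_3 z^{p^j} + c_4}
\]
for some $j \geq 1$ and $c_1, \ldots, c_4 \in k$. If $\alpha \in \PP^1(K)$ is not a periodic point of $\phi$, then $(\phi,\alpha)$ is eventually stable over $K$.
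\end{theorem}

Jones and Levy conjectured that over a number field the conclusion holds for every $\phi$ of degree at least two. Tucker and Zhu \cite{TZ} recently showed that $(z^6,-1)$ is a counterexample over $\Q$, so the hypothesis on $\tilde\phi$ cannot simply be dropped.

Our whole argument can be seen in the case of a monic $f \in \Z[z]$ with $f \equiv z^d \pmod{p}$. Suppose that some iterate $f^n$ is a product of $r$ monic non-constant polynomials in $\Z[z]$. Each of them is a power of $z$ modulo $p$, and so $p^r \mid f^n(x)$ for \emph{every} multiple $x$ of $p$. Taking $x = 0$ and $x = f(0)$ gives
\begin{equation} \label{model}
f(0) \equiv f(f^n(0)) = f^n(f(0)) \equiv 0 \pmod{p^r},
\end{equation}
which bounds $r$ unless $f(0) = 0$. Carried out in homogeneous coordinates, the same computation proves the following statement, in which $k$ is arbitrary.

\begin{theorem} \label{bound}
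Let $\phi \in K(z)$ have degree $d \geq 2$ and good reduction at $v$. Suppose that $\alpha \in \PP^1(K)$ and $i \geq 1$ satisfy $(\tilde\phi^i)^{-1}(\tilde\alpha) = \{\tilde\alpha\}$ in $\PP^1(\overline{k})$. Then for every $n \geq 1$,
\begin{equation} \label{explicit}
N_n(\phi,\alpha) \leq
\begin{cases}
v\bigl(\phi^i(\alpha) - \alpha\bigr) & \text{if $\tilde\alpha \neq \infty$,} \\
v\bigl(1/\phi^i(\alpha) - 1/\alpha\bigr) & \text{if $\tilde\alpha = \infty$,}
\end{cases}
\end{equation}
where $1/\infty = 0$. Hence $(\phi,\alpha)$ is eventually stable over $K$ if $\phi^i(\alpha) \neq \alpha$.
\end{theorem}

The bound is also due to Jones and Levy. The case $i = 1$ is their Eisenstein-type criterion \cite[Theorems 1.7 and 4.5]{JL}, and for the maps of Theorem \ref{main} it is \cite[Corollary 4.9]{JL}.\footnote{We follow the numbering of the arXiv version of \cite{JL}. In Corollary 4.9 of that version, the second bound is misprinted with $\phi(\alpha)$ in place of $\phi^i(\alpha)$.} Our contribution is the proof. Section \ref{prior} compares it with earlier work, and Section \ref{proofs}, which relies on nothing beyond Gauss's lemma, gives it in full.

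\section{Prior results and methods: a brief comparison} \label{prior}

\subsection{Earlier proofs}

Two forerunners of Theorem \ref{bound} are the result of Hamblen, Jones, and Madhu \cite[Theorem 1.6]{HJM} on $z^d + c$ with $c$ a non-zero element of $\p$, and the result of Ingram \cite[Corollary 3]{ingram} on base points that escape to infinity under a polynomial. Later work on polynomials over $\Q$ uses Newton polygons to obtain finer information about the factors \cite{DS, JKLY}. In particular, \cite[Theorem 1.9]{JKLY} recovers the eventual stability in Theorem \ref{bound} when $\phi \in \Q[z]$, $\alpha = 0$, and $i = 1$. The results of \cite{JL} are applied, for instance, in \cite[Section 6]{BDGHT} and \cite{GJ}.

The only earlier proof of Theorem \ref{main} in full generality that we know of is the original one, which has four steps.
\begin{enumerate}
\item A polynomial over $R$ that reduces to its leading term has at most $v(a_0)$ irreducible factors, where $a_0$ is its constant term \cite[Lemma 4.1]{JL}.
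\item If $0$ is a fixed critical point of $\tilde\phi$, then $v(\phi^n(0))$ is independent of $n$. This rigidity property is proved by estimating the terms in a composition of two rational functions, and then inducting \cite[Lemmas 4.2 and 4.3]{JL}.
\item A general base point is moved to $0$ by changes of coordinates, with two cases according to whether $\tilde\alpha = \infty$ \cite[Theorem 4.5]{JL}.
\item Eventual stability is transferred from $\phi^i$ to $\phi$, through a characterization by degrees of preimage fields \cite[Proposition 2.1]{JL}.
\end{enumerate}

The dynamical content lies in step (2), which Jones and Levy explain by the presence of a $\p$-adically attracting fixed point. Our main simplification is to remove this step. We use no derivative, contraction estimate, or attracting fixed point, and we never determine the valuations along an orbit. Steps (3) and (4) are also unnecessary, because the argument applies directly to any $\alpha$ and any single $n$.

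\subsection{Sources of the ingredients}

The observation that each factor contributes a power of $\p$ is Eisenstein's argument, and its use for this problem is taken from step (1) above. The first congruence in \eqref{model} is the familiar one behind the divisibility properties of the sequence $f^n(0)$; see \cite{rice, quaddiv}, and \cite{GJ} for rational functions. Lemma \ref{basic} below is standard \cite[Chapter 2]{silverman}. What we add is to apply Eisenstein's count at two points of one residue class, and to compare the results using $\phi^i \circ \phi^n = \phi^n \circ \phi^i$.

\section{Proofs of Main Theorems} \label{proofs}

Call a vector in $R^2$ \textit{primitive} if it is non-zero modulo $\p$. Each $x \in \PP^1(K)$ has primitive coordinates $(x_0,x_1)$, unique up to multiplication by $R^*$, with $x = x_0/x_1$ and $\tilde x = [\tilde x_0 : \tilde x_1]$. For $r \geq 1$, we write $x \equiv y \pmod{\p^r}$ if primitive coordinates of $x$ and $y$ satisfy
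\[
(x_0,x_1) \equiv u\,(y_0,y_1) \pmod{\p^r} \qquad \text{for some $u \in R^*$.}
\]
This is an equivalence relation on $\PP^1(K)$.

\begin{lemma} \label{basic}
Let $x, y \in \PP^1(K)$ have primitive coordinates $(x_0,x_1)$ and $(y_0,y_1)$, and let $r \geq 1$.
\begin{enumerate}
\item[$(a)$] We have $x \equiv y \pmod{\p^r}$ if and only if $x_0y_1 - x_1y_0 \in \p^r$.
\item[$(b)$] Let $\phi = [F:G]$ have good reduction, with $F, G$ as in the introduction. Then the map $(F,G)$ sends primitive vectors to primitive vectors, $\phi(x)$ reduces to $\tilde\phi(\tilde x)$, and $x \equiv y \pmod{\p^r}$ implies $\phi(x) \equiv \phi(y) \pmod{\p^r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(a)$, the forward implication is clear. For the converse we may assume, by symmetry and scaling, that $y_1 = 1$. Then $(x_0,x_1) \equiv x_1(y_0,y_1) \pmod{\p^r}$, and $x_1$ is a unit because $(x_0,x_1)$ is primitive. In $(b)$, the first assertion holds because $\tilde F$ and $\tilde G$ have no common zero. The other two follow from it, since $F$ and $G$ are forms of equal degree with coefficients in $R$.
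\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Fix $n$ and put $r = N_n(\phi,\alpha)$; we may assume $r \geq 1$. Let $(F_n,G_n)$ be the $n$th iterate of $(F,G)$. The map $(F,G)$ over $\overline{K}$ and its reduction over $\overline{k}$ send non-zero vectors to non-zero vectors, so $\phi^n = [F_n:G_n]$ and $\tilde\phi^n = [\tilde F_n : \tilde G_n]$ are both in lowest terms. Let $(a_0,a_1)$ be primitive coordinates of $\alpha$, and set
\[
H = a_1F_n - a_0G_n \in R[X,Y].
\]
Up to a non-zero constant, $H(z,1)$ is the polynomial whose factors are counted by $N_n(\phi,\alpha)$. Homogenizing its factorization and applying Gauss's lemma, we obtain
\[
H = H_1 \cdots H_r,
\]
where the $H_s \in R[X,Y]$ are forms of positive degree. (Any leftover constant or power of $Y$ is absorbed into $H_1$.)

Choose $m \geq 0$ with $i \mid m+n$, and let $\beta = \phi^m(\alpha)$. We claim that every $\tilde H_s$ vanishes at $\tilde\beta$. Indeed, $\tilde H_s$ has some zero $\gamma \in \PP^1(\overline{k})$. This is a zero of $\tilde H$, which means that $\tilde\phi^n(\gamma) = \tilde\alpha$. As $\tilde\phi$ is surjective on $\PP^1(\overline{k})$, we can write $\gamma = \tilde\phi^m(\gamma')$. Then $\tilde\phi^{m+n}(\gamma') = \tilde\alpha$, so the hypothesis on $\tilde\phi^i$ forces $\gamma' = \tilde\alpha$. Thus $\gamma = \tilde\beta$, as claimed.

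Now let $x \in \PP^1(K)$ be any point with $\tilde x = \tilde\beta$, and let $(x_0,x_1)$ be primitive coordinates of $x$. By the claim each $H_s(x_0,x_1)$ lies in $\p$, and hence $H(x_0,x_1) \in \p^r$. By Lemma \ref{basic}, this says that
\begin{equation} \label{collapse}
\phi^n(x) \equiv \alpha \pmod{\p^r}.
\end{equation}
Since $\tilde\phi^i(\tilde\alpha) = \tilde\alpha$, both $\beta$ and $\phi^i(\beta) = \phi^m(\phi^i(\alpha))$ reduce to $\tilde\beta$, so \eqref{collapse} holds for both. Because $\phi$ preserves congruences, we conclude that
\[
\phi^i(\alpha) \equiv \phi^i(\phi^n(\beta)) = \phi^n(\phi^i(\beta)) \equiv \alpha \pmod{\p^r}.
\]
This is \eqref{explicit}, by Lemma \ref{basic}$(a)$ with the primitive coordinates $(z,1)$ if $\tilde\alpha \neq \infty$ and $(1,1/z)$ if $\tilde\alpha = \infty$, for $z = \alpha$ and $z = \phi^i(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
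By good reduction $\tilde\phi$ is non-constant, so it is $z \mapsto z^{p^j}$ followed by an invertible M\"obius transformation. It is therefore injective on $\PP^1(\overline{k})$, and so it permutes the finite set $\PP^1(k)$. Let $i \leq \#\PP^1(k)$ be the period of $\tilde\alpha$. Injectivity gives $(\tilde\phi^i)^{-1}(\tilde\alpha) = \{\tilde\alpha\}$, and $\phi^i(\alpha) \neq \alpha$ because $\alpha$ is not periodic. Theorem \ref{bound} now gives eventual stability, with the bound \eqref{explicit}.
\end{proof}

\begin{remark}
The argument also gives information where the rigidity property in step (2) of Section \ref{prior} is false. Take $f(z) = z^2 + z + 2$ and $p = 2$. Then $f(0) = 2$ and $f^2(0) = 8$ have different valuations. Nevertheless, if $r$ of the monic irreducible factors of $f^n$ have even constant term, then $2^r \mid f^n(x)$ for all even $x$, and \eqref{model} shows that $r \leq 1$.
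\end{remark}

\end{document}
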